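\documentclass[12pt, reqno]{amsart}

\usepackage[margin=2cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\eu}{eu}
\newcommand{\Coul}{K^{\widetilde{G}_{\mathcal{O}}\rtimes\mathbb{C}^*}(\mathcal{R}_{G,N})}

\begin{document}

\title{Skein algebras and rank one Coulomb branches via leading coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allegretti and Shan identified the skein algebras of the three- and four-holed spheres, and a $\mathbb{Z}_2$-invariant subalgebra of the skein algebra of the one-holed torus, with quantized $K$-theoretic Coulomb branches. We give a short proof of these isomorphisms over the same ring of Laurent polynomials. Both sides are mapped to $q$-difference operators in one variable, and a comparison of leading coefficients shows that a spanning set on the skein side goes to a basis of the Coulomb branch.
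\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The $\mathrm{SL}_2$-character variety of a surface is quantized by the Kauffman bracket skein algebra. In the physics of theories of class~S, essentially the same variety appears as a Coulomb branch~\cite{GMN13}, and the construction of Braverman, Finkelberg, and Nakajima~\cite{BFN18} suggests a second quantization by a convolution algebra. Allegretti and Shan~\cite{AS24} established the precise relationship between these quantizations for the three- and four-holed spheres and the one-holed torus. The purpose of this paper is to give a simpler proof of their three theorems.

\subsection{The two algebras}

Let $S=S_{g,n}$ be a compact oriented surface of genus $g$ with $n$ boundary components, and put
\[
\Bbbk=\mathbb{C}[A^{\pm1},\lambda_1^{\pm1},\dots,\lambda_n^{\pm1}],\qquad q^{\frac12}=A^{-1},\qquad \delta_i=-(\lambda_i+\lambda_i^{-1}).
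\]
The \emph{relative skein algebra} $\Sk_{A,\boldsymbol{\lambda}}(S)$ consists of the $\Bbbk$-linear combinations of isotopy classes of framed links in $S\times[0,1]$, modulo the Kauffman bracket relations and the rule that a loop parallel to the $i$th boundary component equals~$\delta_i$. Links are multiplied by stacking. When $n=1$ we omit the index~$i$.

The second algebra depends on a gauge group $G$, a flavor torus $F=(\mathbb{C}^*)^n$, and a representation $N$ of $\widetilde{G}=G\times F$. The \emph{quantized Coulomb branch} is the complexified equivariant $K$-theory $\Coul$ of the variety of triples, equipped with the convolution product. It is an algebra over $\mathbb{C}[q^{\pm\frac12},t_1^{\pm1},\dots,t_n^{\pm1}]$, where the $t_i$ are the coordinate characters of~$F$. We recall it in Section~\ref{sec:Coulomb}. The pair $(\widetilde{G},N)$ that \cite{AS24} attaches to a pants decomposition of each of our surfaces is listed in Section~\ref{sec:data}.

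\subsection{Statement of the main results}

In each of the following theorems, $(\widetilde{G},N)$ is the pair attached to the surface in question.

\begin{theorem}[\cite{AS24}, Theorem~1.1]
\label{thm:S03}
For the three-holed sphere, $\Sk_{A,\boldsymbol{\lambda}}(S_{0,3})\cong\Coul$.
\end{theorem}

\begin{theorem}[\cite{AS24}, Theorem~1.2]
\label{thm:S04}
For the four-holed sphere, $\Sk_{A,\boldsymbol{\lambda}}(S_{0,4})\cong\Coul$.
\end{theorem}

\begin{theorem}[\cite{AS24}, Theorem~1.3]
\label{thm:S11}
For the one-holed torus, the relative skein algebra carries a $\mathbb{Z}_2$-action such that $\Sk_{A,\lambda}(S_{1,1})^{\mathbb{Z}_2}\cong\Coul$.
\end{theorem}

As in~\cite{AS24}, these are $\mathbb{C}$-algebra isomorphisms between the integral forms, and they send $A$ to $q^{-\frac12}$ and $\lambda_i$ to~$\pm t_i$. They can therefore be specialized at any nonzero values of the parameters.

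The first theorem is immediate. In the other two we have $G=\mathrm{SL}_2$, and torus localization turns a $K$-theory class into a $q$-difference operator. We compute only its leading coefficient, which is read off at a smooth point of a Schubert variety. About the other coefficients we need just two facts: they are symmetric under the Weyl group, and the sum of all the coefficients is an Euler characteristic, hence a symmetric Laurent polynomial. This suffices to recognize the operators representing skein generators as elements of the Coulomb branch. Leading coefficients then give injectivity and surjectivity at the same time.

Apart from standard equivariant $K$-theory, we quote two results, both of which are also used in~\cite{AS24}. They are the Bullock--Przytycki presentations (Proposition~\ref{prop:BP}) and the compatibility of localization with convolution (Proposition~\ref{prop:BFN}).

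\subsection{Relation to earlier work}

The idea of comparing the two algebras inside a ring of difference operators is that of Allegretti and Shan. Their proof uses presentations and faithful representations of two spherical double affine Hecke algebras. It also uses a reduction from $\mathrm{GL}_2$ to $\mathrm{SL}_2$, the generation theorem and commutation relations for minuscule monopole operators from~\cite{FT19b}, and a rewriting argument involving infinite families of curves. None of these is needed here. Allegretti, Kim, and Shan~\cite{AKS25} later treated all surfaces of genus zero, which we do not attempt. They first match generators over a field of rational functions and then pass to integral forms using associated graded algebras. In our setting the filtration does all of this work.

The filtration by orbits comes from Section~6 of~\cite{BFN18}. Combining leading coefficients with the action on symmetric polynomials is the mechanism behind Klyuev's residue description of Coulomb branches~\cite{K26}, which has precedents in~\cite{GKV97,SS19}. Section~\ref{sec:Coulomb} is a rank one, $K$-theoretic form of that argument, with no residue conditions. The fact that our first order operators lie in the Coulomb branch also follows from the quasi-minuscule monopole formula of Shen, Su, Wang, and Xiong~\cite{SSWX26}. They prove it by resolving a singular Schubert variety, a step that the Euler characteristic lets us skip. A physical derivation for the four-holed sphere appears in~\cite{Y25}.

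The operators in Section~\ref{sec:skein} are, up to normalization, the Askey--Wilson and rank one Macdonald operators, and it is well known that they satisfy the relations in question~\cite{H19,K07,Z91}. To keep the proof self-contained, we verify this by one short calculation covering both surfaces.

\section{The skein algebra and difference operators}
\label{sec:skein}

In this section, $S$ is $S_{0,4}$ or $S_{1,1}$. We find a spanning set of its relative skein algebra and construct a homomorphism from this algebra to difference operators. Injectivity of the homomorphism is not needed at this stage.

\subsection{A presentation and a spanning set}

For the four-holed sphere, set $p=A^{-2}=q$ and
\begin{gather*}
a=\delta_1\delta_2+\delta_3\delta_4,\qquad b=\delta_1\delta_4+\delta_2\delta_3,\qquad c=\delta_1\delta_3+\delta_2\delta_4,\\
d=\delta_1^2+\delta_2^2+\delta_3^2+\delta_4^2+\delta_1\delta_2\delta_3\delta_4.
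\end{gather*}
For the one-holed torus, set $p=A^{-1}=q^{\frac12}$, $a=b=c=0$, and $d=\delta+2$. Once the boundary curves are replaced by the scalars $\delta_i$, the two presentations of Bullock and Przytycki read as follows.

\begin{proposition}[\cite{BP00}, Theorems~2.1 and~3.1]
\label{prop:BP}
The $\Bbbk$-algebra $\Sk_{A,\boldsymbol{\lambda}}(S)$ has a presentation whose generators are three simple closed curves $\alpha$, $\beta$, $\gamma$ and whose relations are $R_0=R_1=R_2=R_3=0$, where
\begin{align*}
R_0&=p^{-2}\alpha^2+p^2\beta^2+p^{-2}\gamma^2-p^{-1}\alpha\beta\gamma+p^{-1}a\alpha+pb\beta+p^{-1}c\gamma+d-(p+p^{-1})^2,\\
R_1&=p^{-1}\beta\gamma-p\gamma\beta-(p^{-2}-p^2)\alpha-(p^{-1}-p)a,\\
R_2&=p^{-1}\gamma\alpha-p\alpha\gamma-(p^{-2}-p^2)\beta-(p^{-1}-p)b,\\
R_3&=p^{-1}\alpha\beta-p\beta\alpha-(p^{-2}-p^2)\gamma-(p^{-1}-p)c.
\end{align*}
\end{proposition}

\begin{remark}
For the torus, $R_0=0$ is the formula of~\cite{BP00} for the boundary curve, and the names $\beta$, $\gamma$ are interchanged relative to~\cite{AS24}. For the sphere, the arXiv version of~\cite{BP00} prints the last term of $R_1$, $R_2$, $R_3$ with the opposite sign. The sign above agrees with~\cite{AS24} and is forced by the resolutions $\alpha\beta=A^2\gamma+A^{-2}\gamma'+c$ and $\beta\alpha=A^{-2}\gamma+A^2\gamma'+c$, in which $\gamma'$ is a fourth curve.
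\end{remark}

\begin{lemma}
\label{lem:span}
The monomials $\alpha^i\beta^m$ and $\alpha^i\gamma\beta^m$ with $i,m\geq0$ span $\Sk_{A,\boldsymbol{\lambda}}(S)$ over~$\Bbbk$.
\end{lemma}

\begin{proof}
Let $V=\Bbbk[\alpha]+\Bbbk[\alpha]\beta+\Bbbk[\alpha]\gamma$. The relations $R_2$ and $R_3$ give $V\alpha\subset V$. The relation $R_1$ gives $\beta\gamma\in V+V\beta$, and then $R_0$ gives $\gamma^2\in V+V\beta$. Hence $V\cdot V\subset V+V\beta$. It follows that $\sum_{m\geq0}V\beta^m$ is a left ideal, and it contains~$1$.
\end{proof}

\subsection{Difference operators}

Let $\mathbb{K}$ be an algebraic closure of the fraction field of~$\Bbbk$. We work in the algebra
\[
\mathcal{D}=\bigoplus_{j\in\mathbb{Z}}\mathbb{K}(X)\varpi^j,\qquad \varpi f(X)=f(qX)\varpi,
\]
and we put $\tau=\varpi^2$. Coefficients are always written on the left. The algebra $\mathcal{D}$ acts on $\mathbb{K}(X)$, and $D(f)$ denotes the result of applying $D$ to~$f$.

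Let $D\mapsto\overline{D}$ be the $\mathbb{K}$-algebra involution of $\mathcal{D}$ that inverts $X$ and~$\varpi$. We call its fixed elements \emph{symmetric}. Every $D\in\mathcal{D}$ can be written uniquely as $D_0+XD_1$ with $D_0$, $D_1$ symmetric, namely with $D_1=(X-X^{-1})^{-1}(D-\overline{D})$. Likewise, if $x=X+X^{-1}$ and $\Lambda=\Bbbk[x]$, then
\begin{equation}
\label{eqn:free}
\Bbbk[X^{\pm1}]=\Lambda\oplus X\Lambda.
\end{equation}
Both statements remain true with $X^{-1}$ in place of~$X$.

Put $\Theta=\tau$ for the sphere and $\Theta=\varpi$ for the torus, so that $\Theta X=p^2X\Theta$ in both cases. We also put
\[
Y=pX,\qquad \rho(Y)=\frac{b+cY^{-1}}{Y-Y^{-1}}.
\]

\begin{lemma}
\label{lem:rep}
Suppose that $\psi\in\mathbb{K}(Y)$ satisfies
\begin{equation}
\label{eqn:factor}
\psi(Y)\psi(Y^{-1})=\rho(Y)\rho(Y^{-1})-(Y-Y^{-1})^2-a(Y+Y^{-1})-d.
\end{equation}
Let $W=\psi(Y)\Theta+\rho(Y)$, and let $y$, $z$ be the symmetric operators determined by $W=p^{-1}z-X^{-1}y$. Then $\alpha\mapsto x$, $\beta\mapsto y$, $\gamma\mapsto z$ defines a $\Bbbk$-algebra homomorphism $\varphi:\Sk_{A,\boldsymbol{\lambda}}(S)\rightarrow\mathcal{D}$.
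\end{lemma}

\begin{proof}
Evaluate the $R_i$ at $(x,y,z)$. The results are symmetric, so it is enough to show that $R_2+Y^{-1}R_3$ and $R_0+XR_1$ vanish.

Let $x'=p^2X+p^{-2}X^{-1}$. Collecting terms gives
\[
R_2+Y^{-1}R_3=Wx-x'W-(p^{-1}-p)(b+cY^{-1}).
\]
Since $\Theta x=x'\Theta$, we have $Wx-x'W=(x-x')\rho(Y)=(p^{-1}-p)(Y-Y^{-1})\rho(Y)$. Thus the first expression vanishes.

For the second, we use $xx'-(p+p^{-1})^2=(Y-Y^{-1})^2$ to write
\begin{equation}
\label{eqn:quadratic}
R_0+XR_1=Q+(Y-Y^{-1})^2+a(Y+Y^{-1})+d,
\end{equation}
where $Q=p^2y^2+p^{-2}z^2-Y^{-1}yz-Yzy+pby+p^{-1}cz$. Consider
\[
E=\psi(Y)\Theta=p^{-1}z-pY^{-1}y-\rho(Y).
\]
For any rational function $f$ we have $\Theta\,\overline{f(Y)}=f(Y^{-1})\Theta$. Therefore
\begin{align*}
\psi(Y)\psi(Y^{-1})=E\overline{E}&=E\bigl(p^{-1}z-Xy-\overline{\rho(Y)}\bigr)\\
&=p^{-1}Ez-pYEy-\rho(Y^{-1})E\\
&=Q+\rho(Y)\rho(Y^{-1}).
\end{align*}
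In the last step we substituted the second expression for $E$ and used the identities $\rho(Y)+\rho(Y^{-1})=-c$ and $Y\rho(Y)+Y^{-1}\rho(Y^{-1})=b$. Now \eqref{eqn:factor} says exactly that \eqref{eqn:quadratic} vanishes.
\end{proof}

Explicitly, the operators of the lemma are
\begin{equation}
\label{eqn:yz}
y=\frac{1}{X-X^{-1}}\bigl(W-\overline{W}\bigr),\qquad z=\frac{p}{X-X^{-1}}\bigl(XW-X^{-1}\overline{W}\bigr).
\end{equation}
They involve only $\Theta$, $1$, and $\Theta^{-1}$. The coefficients of $\Theta$ in $y$ and $z$ are $h$ and $pXh$, where
\[
h(X)=\frac{\psi(pX)}{X-X^{-1}}.
\]
The next definition records all that we will need to know about these operators.

\begin{definition}
Let $U\in\mathbb{K}(X)$ be nonzero. A pair $(y_0,y_1)$ of symmetric operators is \emph{adapted to $U$} if
\begin{enumerate}
\item both operators are $\mathbb{K}(X)$-linear combinations of $\tau$, $1$, and $\tau^{-1}$;
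\item their coefficients of $\tau$ are $\nu U$ and $\kappa X\nu U$, respectively, where $\nu$ is a unit of $\Bbbk[X^{\pm1}]$ and $\kappa$ is a unit of~$\Bbbk$;
\item the functions $y_0(1)$ and $y_1(1)$ lie in~$\Lambda$.
\end{enumerate}
\end{definition}

\subsection{Operators for $\Sk_{A,\boldsymbol{\lambda}}(S_{0,4})$}

For the sphere, we solve \eqref{eqn:factor} using the polynomial
\begin{align*}
u(Y)&=(\lambda_2-\delta_1Y+\lambda_2^{-1}Y^2)(\lambda_3-\delta_4Y+\lambda_3^{-1}Y^2)\\
&=\lambda_2\lambda_3\prod_{\epsilon=\pm1}(1+\lambda_1^{\epsilon}\lambda_2^{-1}Y)(1+\lambda_4^{\epsilon}\lambda_3^{-1}Y).
\end{align*}

\begin{proposition}
\label{prop:repS04}
There is a $\Bbbk$-algebra homomorphism $\varphi:\Sk_{A,\boldsymbol{\lambda}}(S_{0,4})\rightarrow\mathcal{D}$ such that $\varphi(\alpha)=x$ and the pair $(\varphi(\beta),\varphi(\gamma))$ is adapted to
\[
U_{0,4}=\frac{\prod_{\epsilon=\pm1}(1+q\lambda_1^{\epsilon}\lambda_2^{-1}X)(1+q\lambda_4^{\epsilon}\lambda_3^{-1}X)}{(1-X^2)(1-q^2X^2)}.
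\]
\end{proposition}

\begin{proof}
Write $v=Y+Y^{-1}$ and $\Delta=(Y-Y^{-1})^2=v^2-4$. Then
\begin{align*}
u(Y)u(Y^{-1})&=(\Delta+\delta_1\delta_2v+\delta_1^2+\delta_2^2)(\Delta+\delta_3\delta_4v+\delta_3^2+\delta_4^2)\\
&=\Delta(\Delta+av+d)+b^2+c^2+bcv,
\end{align*}
where the second equality uses
\[
bc=\delta_1\delta_2(\delta_3^2+\delta_4^2)+\delta_3\delta_4(\delta_1^2+\delta_2^2),\qquad b^2+c^2=(\delta_1^2+\delta_2^2)(\delta_3^2+\delta_4^2)+4\delta_1\delta_2\delta_3\delta_4.
\]
Dividing by $-\Delta$, we obtain \eqref{eqn:factor} for $\psi(Y)=-u(Y)/(Y-Y^{-1})$. Lemma~\ref{lem:rep} therefore provides $\varphi$, and $h=-q\lambda_2\lambda_3X^2U_{0,4}$. This gives conditions (1) and~(2).

Finally, $u(\pm1)=(\delta_2\pm\delta_1)(\delta_3\pm\delta_4)=b\pm c$. The numerator of
\[
W(1)=\frac{b+cY^{-1}-u(Y)}{Y-Y^{-1}}
\]
thus vanishes at $Y=\pm1$, so $W(1)\in\Bbbk[X^{\pm1}]$. By~\eqref{eqn:yz}, both $y(1)$ and $z(1)$ lie in~$\Lambda$.
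\end{proof}

\subsection{Operators for $\Sk_{A,\lambda}(S_{1,1})$}

For the torus we have $\Theta^2=\tau$, so the adapted pair is quadratic in the generators.

\begin{proposition}
\label{prop:repS11}
There is a $\Bbbk$-algebra homomorphism $\varphi:\Sk_{A,\lambda}(S_{1,1})\rightarrow\mathcal{D}$ such that $\varphi(\alpha)=x$ and the pair $(\varphi(\beta^2),\varphi(\gamma\beta))$ is adapted to
\[
U_{1,1}=\frac{(1-q\lambda^{-1}X^2)(1-q^3\lambda^{-1}X^2)}{(1-X^2)(1-q^2X^2)}.
\]
\end{proposition}

\begin{proof}
Here $\rho=0$, and the right hand side of \eqref{eqn:factor} is $\lambda+\lambda^{-1}-Y^2-Y^{-2}$. We may therefore apply Lemma~\ref{lem:rep} with $\psi(Y)=\lambda^{\frac12}Y^{-1}-\lambda^{-\frac12}Y$, for which
\[
h(X)=-q^{-\frac12}\lambda^{\frac12}\,\frac{1-q\lambda^{-1}X^2}{1-X^2}.
\]
The operators $y$ and $z$ involve only $\varpi^{\pm1}$, so $y^2$ and $zy$ satisfy~(1). Their coefficients of $\tau$ are $h(X)h(qX)=q^{-1}\lambda U_{1,1}$ and $pX$ times this function, which gives~(2). Since $W=\psi(Y)\varpi$ maps $\Lambda$ into $\lambda^{\frac12}\Bbbk[X^{\pm1}]$, equation~\eqref{eqn:yz} shows that $y$ and $z$ map $\Lambda$ into $\lambda^{\frac12}\Lambda$. This gives~(3).
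\end{proof}

\section{Quantized Coulomb branches for $\mathrm{SL}_2$}
\label{sec:Coulomb}

In this section, $G=\mathrm{SL}_2$ and $N$ is any finite-dimensional representation of $\widetilde{G}=G\times F$. We attach a rational function $U_N$ to $N$ and show that every pair adapted to $U_N$ yields a basis of the quantized Coulomb branch. We identify $\Bbbk$ with $\mathbb{C}[q^{\pm\frac12},t_1^{\pm1},\dots,t_n^{\pm1}]$ by setting $\lambda_i=\pm t_i$, with signs to be chosen in Section~\ref{sec:proofs}.

\subsection{Orbits and the variety of triples}

Let $\mathcal{O}=\mathbb{C}[\![s]\!]$ and $\mathcal{K}=\mathbb{C}(\!(s)\!)$. The affine Grassmannian $\Gr=G_{\mathcal{K}}/G_{\mathcal{O}}$ contains the points $e_j=\diag(s^j,s^{-j})G_{\mathcal{O}}$ for $j\in\mathbb{Z}$. Its $G_{\mathcal{O}}$-orbits are $\Gr_m=G_{\mathcal{O}}e_m$ for $m\geq0$. The orbit $\Gr_m$ is smooth, and it is open in the projective variety $\Gr_{\leq m}=\Gr_0\sqcup\dots\sqcup\Gr_m$.

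Let $\mathcal{T}\subset\Gr\times N_{\mathcal{K}}$ be the vector bundle with fiber $gN_{\mathcal{O}}$ over $gG_{\mathcal{O}}$. The \emph{variety of triples} $\mathcal{R}=\mathcal{R}_{G,N}$ is the closed subspace of $\mathcal{T}$ with fibers $gN_{\mathcal{O}}\cap N_{\mathcal{O}}$. We write $\mathcal{R}_m$ and $\mathcal{R}_{\leq m}$ for its parts over $\Gr_m$ and $\Gr_{\leq m}$.

The group $\mathbf{G}=\widetilde{G}_{\mathcal{O}}\rtimes\mathbb{C}^*$ acts on these spaces. Here $\mathbb{C}^*$ is a cover of the loop rotation group, with character ring $\mathbb{C}[q^{\pm\frac12}]$, and it acts on $s^jN$ by the character $q^{2j+1}$. This is the normalization underlying the formulas of~\cite{AS24,FT19a}. Let $\mathbf{T}=T\times F\times\mathbb{C}^*$, where $T\subset G$ is the diagonal torus, and let $X$ be the character of $T$ given by the upper left entry. The complexified representation rings of $\mathbf{T}$ and $\mathbf{G}$ are $\Bbbk[X^{\pm1}]$ and~$\Lambda$.

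By definition, $K^{\mathbf{G}}(\mathcal{R})$ is the direct limit of the groups $K^{\mathbf{G}}(\mathcal{R}_{\leq m})$ under pushforward. To form the latter groups, one divides the fibers by $gs^\ell N_{\mathcal{O}}$ for some $\ell\gg0$ and replaces $\mathbf{G}$ by a sufficiently large finite-dimensional quotient~\cite{BFN18}. We suppress these truncations from the notation. All arguments below thus take place on varieties, where the tools of~\cite[Chapter~5]{CG97} apply.

\subsection{Localization}

Given $\xi\in K^{\mathbf{G}}(\mathcal{R}_{\leq m})$, let $\zeta^*\xi\in K^{\mathbf{G}}(\Gr_{\leq m})$ be the class obtained by pushing $\xi$ forward to $\mathcal{T}|_{\Gr_{\leq m}}$ and pulling back along the zero section. The $\mathbf{T}$-fixed points of $\Gr_{\leq m}$ are the $e_j$ with $|j|\leq m$. By the localization theorem~\cite{T92}, there is a unique expansion
\begin{equation}
\label{eqn:expansion}
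\zeta^*\xi=\sum_{|j|\leq m}f_j(\xi)\,[e_j]
\end{equation}
in localized $\mathbf{T}$-equivariant $K$-theory, with coefficients in the fraction field of $\Bbbk[X^{\pm1}]$. We set
\[
\Phi(\xi)=\sum_jf_j(\xi)\,\tau^j\in\mathcal{D}.
\]

\begin{proposition}[\cite{BFN18,FT19a}]
\label{prop:BFN}
The map $\Phi:K^{\mathbf{G}}(\mathcal{R})\rightarrow\mathcal{D}$ is a $\Bbbk$-algebra homomorphism for the convolution product.
\end{proposition}

This is the usual abelianization homomorphism, which exists for every gauge group and representation. See \cite[Sections~5(iii), 5(iv) and Remarks~3.9(3), 5.23]{BFN18}, and see \cite[Section~8(i)]{FT19a} and \cite[Section~2.1]{SSWX26} for its $K$-theoretic form. These references localize before applying $\zeta^*$. The result is the same, because pullback along the zero section of a vector bundle commutes with pushforward from a closed subvariety of the base. We use no other property of convolution.

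\subsection{Leading coefficients}

Define
\begin{equation}
\label{eqn:UN}
U_N(X)=\frac{\prod_{\mu X^{-k}}\prod_{i=1}^k(1-q^{2i-1}\mu^{-1}X^k)}{(1-X^2)(1-q^2X^2)}.
\end{equation}
The outer product runs, with multiplicity, over the $T\times F$-weights $\mu X^{-k}$ of $N$ with $k>0$, where $\mu$ is a character of~$F$. For $m\geq1$, put
\[
U_N^{(m)}=U_N(X)U_N(q^2X)\cdots U_N(q^{2m-2}X),
\]
so that $(U_N\tau)^m=U_N^{(m)}\tau^m$.

\begin{lemma}
\label{lem:leading}
The map $\Phi$ has the following properties.
\begin{enumerate}
\item For every $\xi$, the operator $\Phi(\xi)$ is symmetric and $\Phi(\xi)(1)\in\Lambda$.
\item It maps $K^{\mathbf{G}}(\mathcal{R}_{\leq0})$ isomorphically onto $\Lambda$.
\item For $m\geq1$, the map $\xi\mapsto f_m(\xi)$ on $K^{\mathbf{G}}(\mathcal{R}_{\leq m})$ has image $\Bbbk[X^{\pm1}]\,U_N^{(m)}$, and its kernel is the image of $K^{\mathbf{G}}(\mathcal{R}_{\leq m-1})$.
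\end{enumerate}
\end{lemma}

\begin{proof}
(1) Being $G$-equivariant, the class $\zeta^*\xi$ is fixed by the nontrivial element of the Weyl group. This element inverts $X$ and sends $e_j$ to $e_{-j}$, so $\Phi(\xi)$ is symmetric. Pushing \eqref{eqn:expansion} forward to a point shows that $\Phi(\xi)(1)=\sum_jf_j(\xi)$ is the Euler characteristic of $\zeta^*\xi$ on the projective variety $\Gr_{\leq m}$. This is a virtual character of $\mathbf{G}$, so it lies in~$\Lambda$.

(2) The orbit $\Gr_0$ is a point, over which $\mathcal{R}=\mathcal{T}$. The claim is the Thom isomorphism.

(3) There is an exact sequence
\begin{equation}
\label{eqn:exact}
K^{\mathbf{G}}(\mathcal{R}_{\leq m-1})\longrightarrow K^{\mathbf{G}}(\mathcal{R}_{\leq m})\longrightarrow K^{\mathbf{G}}(\mathcal{R}_m)\longrightarrow0.
\end{equation}
By homogeneity, $\mathcal{R}_m$ is a vector subbundle of $\mathcal{T}|_{\Gr_m}$. The stabilizer of $e_m$ in $G_{\mathcal{O}}$ consists of the matrices whose upper right entry is divisible by $s^{2m}$, so its stabilizer in $\mathbf{G}$ is the semidirect product of $\mathbf{T}$ and a unipotent group. The Thom isomorphism and restriction to $e_m$ therefore give
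\[
K^{\mathbf{G}}(\mathcal{R}_m)\cong K^{\mathbf{G}}(\Gr_m)\cong\Bbbk[X^{\pm1}].
\]
Let $r(\xi)\in\Bbbk[X^{\pm1}]$ correspond to the restriction of $\xi$ to~$\mathcal{R}_m$.

For a $\mathbf{T}$-module $M$, write $\eu(M)=\prod_\chi(1-\chi^{-1})$, the product being over its weights. Restrict \eqref{eqn:expansion} to the smooth open set $\Gr_m$ and pull it back to~$e_m$. Using the Koszul resolution on each side, we get
\[
r(\xi)\eu(\mathcal{T}_{e_m}/\mathcal{R}_{e_m})=f_m(\xi)\eu(T_{e_m}\Gr_m).
\]
By the description of the stabilizer, the tangent space $T_{e_m}\Gr_m$ has weights $q^{2j}X^2$ for $0\leq j<2m$. A weight vector $w\in N$ of weight $\mu X^{-k}$ contributes to $\mathcal{T}_{e_m}/\mathcal{R}_{e_m}$ only if $k>0$. In that case it contributes the vectors $s^{-i}w$ for $1\leq i\leq km$, of weights $q^{1-2i}\mu X^{-k}$. Hence
\[
f_m(\xi)=r(\xi)\cdot\frac{\prod_{\mu X^{-k}}\prod_{i=1}^{km}(1-q^{2i-1}\mu^{-1}X^k)}{\prod_{j=0}^{2m-1}(1-q^{-2j}X^{-2})}.
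\]
The fraction is $U_N^{(m)}$ times a monomial in $q$ and $X$, and it is nonzero. The claim now follows from~\eqref{eqn:exact}.
\end{proof}

\subsection{A basis for the Coulomb branch}

Let $\mathcal{A}\subset\mathcal{D}$ be the image of $\Phi$. By Proposition~\ref{prop:BFN}, it is a $\Bbbk$-subalgebra.

\begin{proposition}
\label{prop:basis}
The map $\Phi:K^{\mathbf{G}}(\mathcal{R})\rightarrow\mathcal{A}$ is an isomorphism. If $(y_0,y_1)$ is any pair adapted to~$U_N$, then the operators $x^iy_0^m$ and $x^iy_1y_0^m$ with $i,m\geq0$ form a $\Bbbk$-basis of~$\mathcal{A}$.
\end{proposition}

\begin{proof}
Given a nonzero class $\xi$, take the least $m$ such that $\xi$ comes from $K^{\mathbf{G}}(\mathcal{R}_{\leq m})$. By parts (2) and~(3) of Lemma~\ref{lem:leading}, the operator $\Phi(\xi)$ is nonzero, and the highest power of $\tau$ occurring in it is~$\tau^m$. Thus $\Phi$ is injective. Moreover, the image $\mathcal{A}_m$ of $K^{\mathbf{G}}(\mathcal{R}_{\leq m})$ consists of all elements of $\mathcal{A}$ of degree at most $m$ in~$\tau$. We have $\mathcal{A}_0=\Lambda$, and for $m\geq1$ the coefficient of $\tau^m$ gives an isomorphism of left $\Lambda$-modules
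\[
\mathcal{A}_m/\mathcal{A}_{m-1}\cong\Bbbk[X^{\pm1}]\,U_N^{(m)}.
\]

We claim that $y_0$ and $y_1$ belong to $\mathcal{A}$. Choose $D\in\mathcal{A}_1$ with the same coefficient of $\tau$ as~$y_i$. The difference $y_i-D$ is symmetric and has no $\tau$ term, so it has no $\tau^{-1}$ term either. It is therefore multiplication by a function. This function is $y_i(1)-D(1)$, which lies in $\Lambda=\mathcal{A}_0$ by Lemma~\ref{lem:leading}(1). The claim follows.

For $m\geq1$, the coefficients of $\tau^m$ in $y_0^m$ and $y_1y_0^{m-1}$ are $\nu_mU_N^{(m)}$ and $\kappa X\nu_mU_N^{(m)}$, where $\nu_m=\prod_{j=0}^{m-1}\nu(q^{2j}X)$ is a unit of $\Bbbk[X^{\pm1}]$. By~\eqref{eqn:free}, these two operators give a $\Lambda$-basis of $\mathcal{A}_m/\mathcal{A}_{m-1}$. Taken for all $m$ and together with $1$, they form a basis of $\mathcal{A}$ as a left module over $\Lambda=\Bbbk[x]$.
\end{proof}

\section{Proofs of the main theorems}
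\label{sec:proofs}

In this section, we finish the proofs by observing that the rational functions of Sections~\ref{sec:skein} and~\ref{sec:Coulomb} agree.

\subsection{Groups and representations}
\label{sec:data}

In the construction of~\cite{AS24}, the group $G$ has one factor $\mathrm{SL}_2$ for each curve of the pants decomposition, and $F$ has one factor $\mathbb{C}^*\subset\mathrm{SL}_2$ for each boundary component. On each pair of pants, one selects a cuff lying in~$\partial S$. That pair of pants contributes a summand $\mathbb{C}^2\otimes\mathbb{C}^2$ to~$N$. The factor belonging to the selected cuff acts on it by scalars, and those belonging to the other two cuffs act on the two copies of~$\mathbb{C}^2$. Up to renumbering the boundary components, the result is as follows.
\[
\begin{array}{c|c|c|l}
S & G & F & \text{character of } N\\ \hline
S_{0,3} & \{1\} & (\mathbb{C}^*)^3 & t_1(t_2+t_2^{-1})(t_3+t_3^{-1})\\
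S_{0,4} & \mathrm{SL}_2 & (\mathbb{C}^*)^4 & (X+X^{-1})\bigl(t_2(t_1+t_1^{-1})+t_3(t_4+t_4^{-1})\bigr)\\
S_{1,1} & \mathrm{SL}_2 & \mathbb{C}^* & t(X+X^{-1})^2
\end{array}
\]

\subsection{The three-holed sphere}

For this surface we set $\lambda_i=t_i$.

\begin{proof}[Proof of Theorem~\ref{thm:S03}]
Before the boundary relations are imposed, the skein algebra of $S_{0,3}$ is the polynomial ring on the three boundary curves \cite[Proposition~1.1]{BP00}. Hence $\Sk_{A,\boldsymbol{\lambda}}(S_{0,3})=\Bbbk$. As $G$ is trivial, $\mathcal{R}_{G,N}$ is the vector space $N_{\mathcal{O}}$. By the Thom isomorphism, the $\Bbbk$-algebra $\Coul$ is freely generated as a module by its unit, the class of the structure sheaf. So it is also~$\Bbbk$.
\end{proof}

\subsection{The four-holed sphere}

For this surface we set $(\lambda_1,\lambda_2,\lambda_3,\lambda_4)=(-t_1,t_2,t_3,-t_4)$.

\begin{proof}[Proof of Theorem~\ref{thm:S04}]
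The weights entering \eqref{eqn:UN} are $t_1^{\pm1}t_2X^{-1}$ and $t_4^{\pm1}t_3X^{-1}$, so $U_N=U_{0,4}$. Let $\varphi$ be the homomorphism of Proposition~\ref{prop:repS04}. By Proposition~\ref{prop:basis}, it sends the monomials $\alpha^i\beta^m$, $\alpha^i\gamma\beta^m$ to a $\Bbbk$-basis of~$\mathcal{A}$. These monomials span the skein algebra by Lemma~\ref{lem:span}. Hence $\varphi$ is injective with image $\mathcal{A}$, and $\Phi^{-1}\circ\varphi$ is the required isomorphism.
\end{proof}

\subsection{The one-holed torus}

For this surface we set $\lambda=t$. Since $a=b=c=0$, Proposition~\ref{prop:BP} shows that $(\alpha,\beta,\gamma)\mapsto(\alpha,-\beta,-\gamma)$ defines an involution of $\Sk_{A,\lambda}(S_{1,1})$. This is the $\mathbb{Z}_2$-action used in~\cite{AS24}.

\begin{proof}[Proof of Theorem~\ref{thm:S11}]
The involution multiplies each monomial of Lemma~\ref{lem:span} by a sign. Averaging shows that the invariant subalgebra is spanned by the monomials with sign $+1$, which are
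\[
\alpha^i(\beta^2)^m,\qquad \alpha^i(\gamma\beta)(\beta^2)^m\qquad(i,m\geq0).
\]
The only weight entering \eqref{eqn:UN} is $tX^{-2}$, so $U_N=U_{1,1}$. Let $\varphi$ be the homomorphism of Proposition~\ref{prop:repS11}. By Proposition~\ref{prop:basis}, it sends the displayed monomials to a $\Bbbk$-basis of~$\mathcal{A}$. Hence $\varphi$ restricts to an isomorphism $\Sk_{A,\lambda}(S_{1,1})^{\mathbb{Z}_2}\rightarrow\mathcal{A}$, and composing with $\Phi^{-1}$ completes the proof.
\end{proof}

\end{document}
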